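\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\FF}{\mathbb{F}_0}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\E}{\mathsf{E}_0}
\newcommand{\PP}{\mathsf{P}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\fbest}{f^\star}
\newcommand{\Km}{K_{\min}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{On the Exact Condition for Posterior Concentration\\ in Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for posterior concentration in i.i.d.\ misspecified models, without convexity, compactness or exponential moment assumptions. Consider the priors that have the Kullback--Leibler support property and whose masses on small cells have summable $\alpha$th powers. The posterior probability of a set $A$ decays exponentially for all these priors if and only if $K_\alpha(A)$ exceeds the least Kullback--Leibler divergence in the model. For $0<\alpha<1$, the number $K_\alpha(A)$ is the least divergence over the closure of $A$ under weak convergence of $\alpha$th powers. The endpoints $\alpha=0$ and $\alpha=1$ are also covered. When the condition fails, then, except in one boundary case, some such prior has a posterior that converges to one on $A$ almost surely.

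This sharpens the consistency theorem of \citet{RSM} for non-convex models to an equivalence. We also show that the summability condition of \citet{Walker} is the best possible condition on prior weights, find the exact consistency threshold in normal regression with misspecified errors, and treat fractional posteriors.
\end{abstract}

\section{Introduction}

Suppose that $Y_1,Y_2,\dots$ are independent and identically distributed (i.i.d.) with density $f_0$, and that they are analysed with a prior $\Pi$ on a family $\FF$ that need not contain $f_0$. Since \citet{Berk}, one expects the posterior to settle near a density $\fbest\in\FF$ at which the Kullback--Leibler divergence $K(f_0,\cdot)$ takes its least value $\Km$. In infinite-dimensional models this can fail \citep{GL,GvO}. We ask exactly when it holds.

Sufficient conditions were given by \citet{KV}, \citet{Lian}, \citet{DW} and \citet{RSM}. Tempered and Gibbs posteriors are studied by \citet{Zhang}, \citet{BPY} and \citet{GM}, and recently, for dependent data, by \citet{Mildner}. Our benchmark is Theorem~5 of \citet{RSM}, which needs neither convexity nor compactness. For the complement $A$ of a neighborhood of $\fbest$, it derives $\Pi(A\mid Y_{1:n})\to0$ from three ingredients.
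\begin{itemize}
\item The prior charges every Kullback--Leibler neighborhood of $\fbest$.
\item For some $0<\alpha<1$ (their Assumption 2c),
\begin{equation}\label{2c}
\sup_{f\in A}\E(f/\fbest)^\alpha<1 .
\end{equation}
\item The set $A$ has covers by arbitrarily small balls $B_j$ with $\sum_j\Pi(B_j)^\alpha<\infty$, or the prior satisfies a sieve condition that turns out to imply this.
\end{itemize}
We keep the first and third ingredients and find what should replace the second. For $0<\alpha<1$ put
\[
K_\alpha(A)=\min\bigl\{K(f_0,g):\ (f_k/f_0)^\alpha\to(g/f_0)^\alpha\text{ weakly for some sequence }f_k\in A\bigr\}.
\]
We show that $-K_\alpha(A)$ is the largest exponential rate at which the marginal likelihood of $A$, relative to $f_0$, can grow under a prior with the summability property. A single prior attains this rate almost surely. The exact condition for concentration is therefore
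\[
K_\alpha(A)>\Km .
\]
With suitable definitions, the same holds for $\alpha=1$, where nothing is asked of the prior beyond the support condition, and for $\alpha=0$, where summability is required for all positive exponents. The main statement is Theorem~\ref{T:main}. Theorem~\ref{T:weights} shows that for $\alpha<1$ the condition remains necessary when the weights of the prior are prescribed in advance.

Several ideas are borrowed. The summability condition and the conditioning argument in our upper bound are due to \citet{Walker}, and were carried over to misspecified models by \citet{DW} and \citet{RSM}. Our sufficient condition at $\alpha=0$ is close to the approach of \citet{DW}, and is related to the witness condition of \citet{GM}. The lower bound uses the covering argument of random coding \citep[see][]{Wyner}.

The earlier converse results that we know are of a different kind. For a well-specified model, \citet{Barron} characterizes exponential consistency through the existence of sieves and tests, and gives a counterexample built from oscillating densities \citep[see also][]{BSW}. \citet{BFW} obtain consistency by excluding such oscillations. \citet{ZS} compute the worst limiting error of penalized classification rules, taken over all models and true distributions, whereas our model and true distribution are fixed and arbitrary. The endpoint $\alpha=1$ is closely related to the testing theory of \citet{LS} and to the optimal growth rate for betting against a composite null found by \citet{RR}. Our main contribution concerns $\alpha<1$.

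Two limitations should be stated. First, necessity refers to a class of priors: an individual prior can be consistent when the condition fails. Second, if $K_\alpha(A)=\Km$ and $\Km$ is an isolated value of the divergence, we decide only whether the decay is exponential. Appendix~\ref{S:need} shows that $K_\alpha(A)$ cannot decide more in that case.

Section~\ref{S:setup} has the definitions and some preliminary facts. The main theorems are in Section~\ref{S:main}, and Section~\ref{S:metric} draws consequences for particular neighborhoods. Section~\ref{S:examples} works out examples, and Section~\ref{S:fractional} extends the results to fractional posteriors. The more technical proofs are collected in Appendix~\ref{S:proofs}.

\section{Notations and preliminary results}\label{S:setup}

\subsection{Notations}

All densities are taken with respect to a $\sigma$-finite measure $\mu$ on a space $\YY$ with a countably generated $\sigma$-field. The family $\FF$ carries a $\sigma$-field that contains the singletons and makes $(f,y)\mapsto f(y)$ measurable. We write $\PP$ and $\E$ for probability and expectation under $f_0$ and its products, and ``a.s.'' refers to $\PP$. Put
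\[
K(f_0,g)=\E\log(f_0/g),\qquad \Km=\inf_{f\in\FF}K(f_0,f).
\]
We assume that $\Km<\infty$. A minimizer is denoted by $\fbest$, but it need not exist or be unique. We call $\Km$ \emph{non-isolated} if it is the limit of a sequence of values $K(f_0,g_k)>\Km$ with $g_k\in\FF$. This is automatic when no minimizer exists.

Let $R_f=f/f_0$, so that $\E R_f\le1$. For a function $s$ on $\YY$ let $s^{(n)}=\prod_{i\le n}s(Y_i)$. Throughout, $A$ is a nonempty measurable subset of $\FF$, and
\[
I_n(A)=\int_AR_f^{(n)}\,d\Pi(f),\qquad \Pi(A\mid Y_{1:n})=\frac{I_n(A)}{I_n(\FF)} .
\]

\begin{defn}\label{D:sum}
For $0<\alpha<1$, a prior $\Pi$ is \emph{$\alpha$-summable on $A$} if there is a measurable weight $w\ge0$, positive a.s., with the following property. For each $r>0$, the set $A$ is covered, up to a $\Pi$-null set, by countably many measurable sets $B_j$ such that
\[
\sup_{f,f'\in B_j}\int|f-f'|\,w\,d\mu\le r\quad\text{and}\quad\sum_j\Pi(B_j)^\alpha<\infty .
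\]
A prior is \emph{$0$-summable on $A$} if it is $a$-summable on $A$ for all $0<a<1$. Every prior is called \emph{$1$-summable}. We omit ``on $A$'' when $A=\FF$.
\end{defn}

The weight $w=1$ gives Hellinger or $L_1$ covers, and $w=f_0/\fbest$ gives the weighted covers of \citet{RSM}. A discrete prior with weights $\pi_j$ is $\alpha$-summable if $\sum_j\pi_j^\alpha<\infty$.

For $0<\alpha\le1$, let $\cC_\alpha(A)$ be the closure of $\{R_f^\alpha:f\in A\}$ in the weak topology of $L_1(\PP)$. When $\alpha<1$ this family is uniformly integrable. By the Dunford--Pettis theorem and the separability of $L_1(\PP)$, the set $\cC_\alpha(A)$ is then weakly compact and metrizable.

\begin{defn}\label{D:K}
Put
\begin{align*}
K_\alpha(A)&=\inf_{v\in\cC_\alpha(A)}-\frac1\alpha\,\E\log v,\qquad 0<\alpha<1,\\
K_0(A)&=\sup_{M>0}\ \inf_{f\in A}\ \E\min\{\log(f_0/f),M\},\\
K_1(A)&=\sup_{m\ge1}\ \sup_{\cP}\ \inf_{f\in A}\ -\frac1m\,\E\log\E\bigl[R_f^{(m)}\mid\cP\bigr],
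\end{align*}
where $\cP$ runs over the finite measurable partitions of $\YY^m$.
\end{defn}

The substitution $g=f_0v^{1/\alpha}$ gives the form used in the introduction. In all three cases $K_\alpha(A)\le\inf_{f\in A}K(f_0,f)$.

\subsection{Preliminary results}

We use the usual support condition, which controls the denominator of the posterior.

\begin{assumption}\label{A:KL}
$\Pi\{f:K(f_0,f)<\Km+\eps\}>0$ for every $\eps>0$.
\end{assumption}

\begin{proposition}\label{P:denom}
Under Assumption~\ref{A:KL}, $\liminf_n n^{-1}\log I_n(\FF)\ge-\Km$ a.s.
\end{proposition}

\begin{proof}
Let $\Pi_B$ be the prior conditioned on $B=\{f:K(f_0,f)<\Km+\eps\}$. By Jensen's inequality,
$\log I_n(\FF)\ge\log\Pi(B)+\sum_{i\le n}\int\log R_f(Y_i)\,d\Pi_B(f)$.
Since $\E|\log R_f|\le K(f_0,f)+2$, the strong law applies. Now let $\eps\downarrow0$.
\end{proof}

The next proposition gives three ways of expressing a lower bound on $K_\alpha(A)$. The third has the form of \eqref{2c}, with finitely many reference functions in place of $\fbest$.

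\begin{proposition}\label{P:three}
Let $\cU$ be a nonempty family of nonnegative random variables with means at most one, and let $c$ be real. Consider the following conditions.
\begin{enumerate}
\item[(i)] $\E\log v<-c$ for every $v$ in the weak closure of $\cU$ in $L_1$.
\item[(ii)] $\sup_{u\in\cU}\E\log\E[u\mid\cP]<-c$ for some finite partition $\cP$.
\item[(iii)] There are strictly positive simple functions $s_1,\dots,s_N$ with $\E\log s_i<-c$ such that each $u\in\cU$ satisfies $\E(u/s_i)\le1$ for some $i$.
\end{enumerate}
Then (ii) and (iii) are equivalent, and they imply $\sup_v\E\log v<-c$ and hence (i). If $\cU$ is uniformly integrable, all three are equivalent.
\end{proposition}

In particular, for $0<\alpha<1$ the infimum defining $K_\alpha(A)$ is attained, and
\begin{equation}\label{partition}
K_\alpha(A)=\sup_{\cP}\ \inf_{f\in A}\ -\frac1\alpha\,\E\log\E[R_f^\alpha\mid\cP],
\end{equation}
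where $\cP$ runs over the finite partitions of $\YY$. The two endpoints often simplify.

\begin{proposition}\label{P:ends}
\begin{enumerate}
\item[(a)] For $0\le\alpha<1$, $\liminf_{a\downarrow\alpha}K_a(A)\ge K_\alpha(A)$.
\item[(b)] If $\{R_f:f\in A\}$ is uniformly integrable, then $K_1(A)=\min_{v\in\cC_1(A)}-\E\log v$.
\item[(c)] If $\{\log^+(f_0/f):f\in A\}$ is uniformly integrable, then $K_0(A)=\inf_{f\in A}K(f_0,f)$.
\end{enumerate}
\end{proposition}

Propositions~\ref{P:three} and~\ref{P:ends} are proved in Appendix~\ref{S:proofs}.

\section{Consistency with summable priors}\label{S:main}

We first bound the numerator of the posterior, and then show that the bound is attained.

\begin{theorem}\label{T:upper}
Let $0\le\alpha\le1$. If $\Pi$ is $\alpha$-summable on $A$, then
\[
\limsup_{n\to\infty}\frac1n\log I_n(A)\le-K_\alpha(A)\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Fix $c<K_\alpha(A)$.

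\emph{The case $0<\alpha<1$.} Proposition~\ref{P:three} gives positive simple functions $s_1,\dots,s_N$ with $\E\log s_i<-\alpha c$ such that each $f\in A$ has $\E(R_f^\alpha/s_i)\le1$ for some $i$. Let $b>0$ be a common lower bound for the $s_i$. Given $\eps>0$, choose $t>0$ and then $r>0$ so that
\[
\PP(w<t)^{1-\alpha}+(r/t)^\alpha\le b\eps .
\]
Take a cover $\{B_j\}$ as in Definition~\ref{D:sum}, with the $B_j$ nonempty and contained in $A$. Choose $f_j\in B_j$ and an index $i(j)$ with $\E(R_{f_j}^\alpha/s_{i(j)})\le1$.

Let $\nu$ be a probability measure on $B_j$ and put $\bar R=\int R_f\,d\nu$. Then
\[
\bar R^\alpha\le R_{f_j}^\alpha+\one_{\{w\ge t\}}|\bar R-R_{f_j}|^\alpha+\one_{\{w<t\}}\bar R^\alpha .
\]
By Jensen's inequality the second term has mean at most $(r/t)^\alpha$. By H\"older's inequality the third has mean at most $\PP(w<t)^{1-\alpha}$. Hence
\begin{equation}\label{onestep}
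\E\bigl(\bar R^\alpha/s_{i(j)}\bigr)\le1+\eps .
\end{equation}
If $I_n(B_j)>0$, then $I_{n+1}(B_j)/I_n(B_j)=\int R_f(Y_{n+1})\,d\nu(f)$, where $\nu$ is the posterior at time $n$ conditioned on $B_j$. If $I_n(B_j)=0$, then $I_{n+1}(B_j)=0$. Successive conditioning in \eqref{onestep} therefore shows that
\[
T_n=\sum_j\frac{I_n(B_j)^\alpha}{s_{i(j)}^{(n)}}\qquad\text{satisfies}\qquad\E T_n\le(1+\eps)^n\sum_j\Pi(B_j)^\alpha .
\]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
I_n(A)^\alpha\le\sum_jI_n(B_j)^\alpha\le T_n\max_is_i^{(n)}\le n^2(1+\eps)^n\max_is_i^{(n)} .
\]
The strong law for the $\log s_i$ gives $\limsup_n n^{-1}\log I_n(A)\le-c+\eps/\alpha$.

\emph{The case $\alpha=0$.} Apply the preceding case with exponents $a\downarrow0$ and use Proposition~\ref{P:ends}(a).

\emph{The case $\alpha=1$.} By Proposition~\ref{P:three}, there are an integer $m$ and positive simple functions $s_1,\dots,s_N$ on $\YY^m$ with $\E\log s_i<-mc$ such that the sets $A_i=\{f\in A:\E(R_f^{(m)}/s_i)\le1\}$ cover $A$. Let $S_{i,n}$ be the product of the values of $s_i$ on the first $\lfloor n/m\rfloor$ disjoint blocks of $m$ observations. Then $\E\{I_n(A_i)/S_{i,n}\}\le1$, so a.s.\ $I_n(A)\le n^2\sum_iS_{i,n}$ for all large $n$. The strong law finishes the proof.
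\end{proof}

The converse rests on two lemmas, both proved in Appendix~\ref{S:proofs}. The first says that among about $e^{n\rho}$ suitably chosen members of $A$, one fits the sample well enough to compensate for a prior weight of about $e^{-n\rho/\alpha}$.

\begin{lemma}\label{L:code}
Let $0\le\alpha<1$ and $K=K_\alpha(A)<\infty$.
\begin{enumerate}
\item[(a)] If $\alpha>0$, there is a number $\rho\ge0$ with the following property. For each $\eps>0$ there are sets $F_n\subset A$, with at most $J_n=\lceil e^{n(\rho+2\eps)}\rceil$ elements, such that a.s.\ for all large $n$
\[
\max_{f\in F_n}R_f^{(n)}>e^{n(\rho/\alpha-K-\eps)} .
\]
\item[(b)] If $\alpha=0$, then for each $\eps>0$ there are sets $F_n\subset A$, with at most $n$ elements, such that a.s.\ $\max_{f\in F_n}R_f^{(n)}>e^{-n(K+\eps)}$ for all large $n$. There are also single points $f_n\in A$ with $\PP(R_{f_n}^{(n)}>e^{-n(K+\eps)})\to1$.
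\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:one}
For each $c>K_1(A)$ there are finitely supported probability measures $\nu_n$ on $A$ such that $\liminf_nn^{-1}\log\int R_f^{(n)}\,d\nu_n\ge-c$ a.s.
\end{lemma}

\begin{theorem}\label{T:lower}
Let $0\le\alpha\le1$. There is a discrete $\alpha$-summable prior $\Pi_A$, concentrated on $A$, under which
\[
\lim_{n\to\infty}\frac1n\log I_n(A)=-K_\alpha(A)\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{T:upper}, only the lower limit needs attention. Put $K=K_\alpha(A)$. If $K=\infty$, any point mass on $A$ will do, so let $K<\infty$. For each integer $l\ge1$ we define a finite measure $\Lambda_l$ on $A$.

If $0<\alpha<1$, take $\eps=1/l$ in Lemma~\ref{L:code}(a) and put
\[
\Lambda_l=\sum_n(n^2J_n)^{-1/\alpha}\sum_{f\in F_n}\delta_f .
\]
The $\alpha$th powers of these weights sum to at most $\sum n^{-2}$. Also, a.s.,
\[
\liminf_n\frac1n\log\int R_f^{(n)}\,d\Lambda_l\ge\frac\rho\alpha-K-\eps-\frac{\rho+2\eps}\alpha=-K-\frac{1+2/\alpha}{l}.
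\]
If $\alpha=0$, take $\eps=1/l$ in Lemma~\ref{L:code}(b) and put $\Lambda_l=\sum_ne^{-\sqrt n}\sum_{f\in F_n}\delta_f$. For every $a>0$, the $a$th powers of these weights sum to at most $\sum ne^{-a\sqrt n}$. If $\alpha=1$, take $c=K+1/l$ in Lemma~\ref{L:one} and put $\Lambda_l=\sum_nn^{-2}\nu_n$. In these two cases the lower limit above is at least $-K-1/l$.

The bounds on the sums of powers do not depend on $l$. Hence the prior $\Pi_A$ proportional to $\sum_l2^{-l}\Lambda_l$ has the required properties.
\end{proof}

To add Kullback--Leibler support to $\Pi_A$ without changing the limiting posterior, we use an elementary fact.

\begin{lemma}\label{L:small}
Let $X_{k,n}$ be finite nonnegative random variables such that, for each $k$, $X_{k,n}\to0$ a.s.\ as $n\to\infty$. Then there are constants $0<w_k\le2^{-k}$ with $\sum_kw_kX_{k,n}\to0$ a.s.
\end{lemma}

\begin{proof}
The variables $S_k=\sup_nX_{k,n}$ are finite a.s. Choose $w_k\le 2^{-k}$ with $\PP(w_kS_k>2^{-k})\le2^{-k}$. Then $\sum_kw_kS_k<\infty$ a.s., and dominated convergence applies.
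\end{proof}

We can now state the main result.

\begin{theorem}\label{T:main}
Let $0\le\alpha\le1$.
\begin{enumerate}
\item[(a)] If $\Pi$ satisfies Assumption~\ref{A:KL} and is $\alpha$-summable on $A$, then
\[
\limsup_{n\to\infty}\frac1n\log\Pi(A\mid Y_{1:n})\le\Km-K_\alpha(A)\qquad\text{a.s.}
\]
\item[(b)] Suppose that $K_\alpha(A)<\Km$, or that $K_\alpha(A)=\Km$ and $\Km$ is non-isolated. Then some $\alpha$-summable prior satisfying Assumption~\ref{A:KL} has $\Pi(A\mid Y_{1:n})\to1$ a.s.
\item[(c)] If a minimizer $\fbest$ exists, then some $\alpha$-summable prior satisfying Assumption~\ref{A:KL} has
$n^{-1}\log\Pi(A\mid Y_{1:n})\to\min\{0,\Km-K_\alpha(A)\}$ a.s.
\end{enumerate}
Consequently, $\Pi(A\mid Y_{1:n})\to0$ exponentially fast a.s.\ for every $\alpha$-summable prior satisfying Assumption~\ref{A:KL} if and only if $K_\alpha(A)>\Km$. If $\Km$ is non-isolated, the same condition is necessary and sufficient for convergence to zero for all these priors, whether a.s.\ or in probability.
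\end{theorem}

\begin{proof}
Part (a) combines Theorem~\ref{T:upper} with Proposition~\ref{P:denom}.

In (b), either hypothesis provides $g_k\in\FF$ with $K(f_0,g_k)\to\Km$ and $K(f_0,g_k)>K_\alpha(A)$. Let $H_n=\int R_f^{(n)}d\Pi_A$, with $\Pi_A$ as in Theorem~\ref{T:lower}. Put $X_{k,n}=R_{g_k}^{(n)}/H_n$ when $H_n>0$, and $X_{k,n}=0$ otherwise. By Theorem~\ref{T:lower} and the strong law, a.s.\ $H_n>0$ for large $n$ and $X_{k,n}\to0$ for each $k$. Take $w_k$ from Lemma~\ref{L:small}, and let $\Pi$ be proportional to $\Pi_A+\sum_kw_k\delta_{g_k}$. This prior is $\alpha$-summable and satisfies Assumption~\ref{A:KL}. For large $n$,
\[
\Pi(A^c\mid Y_{1:n})\le\sum_kw_kX_{k,n}\to0 .
\]

For (c), take $\Pi=(\Pi_A+\delta_{\fbest})/2$, and use Theorem~\ref{T:lower} and $n^{-1}\log R_{\fbest}^{(n)}\to-\Km$. The last assertions follow because a minimizer exists whenever $\Km$ is isolated.
\end{proof}

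The classes of $\alpha$-summable priors grow with $\alpha$, so Theorems~\ref{T:upper} and~\ref{T:lower} show that $K_\alpha(A)$ is non-increasing on $[0,1]$. Each model and set $A$ thus have a critical exponent.

The prior in Theorem~\ref{T:main}(b) has specially chosen weights. The next result shows that only their exponent of convergence matters.

\begin{theorem}\label{T:weights}
Let $\pi_1\ge\pi_2\ge\dots>0$ sum to one, and let $\alpha=\inf\{a>0:\sum_j\pi_j^a<\infty\}$. Put $K=K_\alpha(A)$ if $\alpha<1$, and $K=\inf_{a<1}K_a(A)$ if $\alpha=1$. Consider the priors $\sum_j\pi_j\delta_{f_j}$, with $f_j\in\FF$, that satisfy Assumption~\ref{A:KL}.
\begin{enumerate}
\item[(a)] If $\alpha<1$ and $K>\Km$, then each of them has $\Pi(A\mid Y_{1:n})\to0$ exponentially fast a.s.
\item[(b)] If $K<\Km$, or if $K=\Km$ and $\Km$ is non-isolated, then one of them has $\limsup_n\Pi(A\mid Y_{1:n})=1$ a.s.
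\end{enumerate}
\end{theorem}

\begin{proof}
For (a), Proposition~\ref{P:ends}(a) gives $a\in(\alpha,1)$ with $K_a(A)>\Km$, and the priors are $a$-summable.

For (b), we construct sample sizes $n_1<n_2<\cdots$, disjoint finite sets of indices $Q_l$, and points $f_j\in A$ for $j\in Q_l$, such that
\begin{equation}\label{stage}
\PP\Bigl(\frac1{n_l}\log\sum_{j\in Q_l}\pi_jR_{f_j}^{(n_l)}\le-K-\frac1l\Bigr)\le2^{-l}.
\end{equation}
We leave at least one unused index between $Q_{l-1}$ and $Q_l$.

If $\alpha=0$, let $Q_l$ consist of one new index. Place there the point $f_n$ of Lemma~\ref{L:code}(b), with $\eps=1/(2l)$ and $n=n_l$ large.

If $\alpha>0$, choose $a\in(0,1)$ with $a\le\alpha$ and $K_a(A)<K+1/(2l)$. Apply Lemma~\ref{L:code}(a) with exponent $a$ and a small $\eps$. By the definition of $\alpha$, infinitely many $j$ satisfy $\pi_j\ge j^{-1/a-\eps}$. For a large such $j$, let $n$ be the greatest integer with $J_n\le j/2$. Then $n\to\infty$ as $j\to\infty$, and $\log j\le n(\rho+2\eps)+O(1)$. Place the points of $F_n$ at distinct indices in $(j/2,j]$, where all weights are at least $\pi_j$. With probability tending to one as $j\to\infty$, the normalized logarithm in \eqref{stage} is at least
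\[
\rho/a-K_a(A)-\eps-(1/a+\eps)(\rho+2\eps)-o(1).
\]
This gives \eqref{stage} if $\eps$ is small and $j$ is large.

Let $H_l$ denote the sum in \eqref{stage}. By the Borel--Cantelli lemma, $\liminf_ln_l^{-1}\log H_l\ge-K$ a.s. Choose $g_k$ with $K<K(f_0,g_k)\to\Km$. As in the proof of Theorem~\ref{T:main}(b), Lemma~\ref{L:small} gives $w_k>0$ with $\sum_kw_kR_{g_k}^{(n_l)}/H_l\to0$ a.s. Place the $g_k$ at distinct unused indices $j_k$ with $\pi_{j_k}\le w_k$, and a fixed point of $A$ at all remaining indices. Then Assumption~\ref{A:KL} holds, and $\Pi(A\mid Y_{1:n_l})\to1$ a.s.
\end{proof}

\section{Metric and Kullback--Leibler consistency}\label{S:metric}

We begin by checking that Theorem~\ref{T:main} contains our benchmark. Sieve conditions reduce to summability as follows.

\begin{lemma}\label{L:sieve}
Let $0<\alpha<1$ and fix a weight $w$. Suppose that for each $r>0$ there are $\Delta>0$ and $0\le b<\alpha\Delta/(1-\alpha)$, and measurable sets $V_n$, with the following properties for large $n$: $\Pi(V_n^c)\le e^{-n\Delta}$, and $V_n$ is covered by at most $e^{nb}$ measurable sets of $L_1(w\,d\mu)$-diameter at most $r$. Then $\Pi$ is $\alpha$-summable.
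\end{lemma}

\begin{proof}
Discard the first few $V_n$. Split $V_n\setminus\bigcup_{k<n}V_k$ into at most $e^{nb}$ disjoint sets of diameter at most $r$. For large $n$ their total mass is at most $e^{-(n-1)\Delta}$. By H\"older's inequality, the $\alpha$th powers of their masses sum to at most $e^{nb(1-\alpha)-(n-1)\alpha\Delta}$, which is summable in $n$. The uncovered set $\bigcap_nV_n^c$ is $\Pi$-null.
\end{proof}

\begin{corollary}\label{C:RSM}
If $0<\alpha<1$ and $\sup_{f\in A}\E(f/\fbest)^\alpha\le e^{-\delta}$, then $K_\alpha(A)\ge\Km+\delta/\alpha$. In particular, Theorem~5 of \citet{RSM} follows from Theorem~\ref{T:main}(a).
\end{corollary}

\begin{proof}
For $v\in\cC_\alpha(A)$ and every $M$ we have $\E[v\min(R_{\fbest}^{-\alpha},M)]\le e^{-\delta}$. Let $M\to\infty$ and use Jensen's inequality to get $\E\log v\le-\alpha\Km-\delta$.

Assumption~4 of \citet{RSM} makes their small balls small in $L_1(w\,d\mu)$ with $w=f_0/\fbest$. Their condition (a) then gives summability on $A$. Their condition (b), with polynomial covering numbers, gives $0$-summability by Lemma~\ref{L:sieve}.
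\end{proof}

For a metric $d$ with measurable balls, the criterion can be read as a form of identifiability. It is a counterpart, necessary as well as sufficient, of the sequential identifiability used by \citet{BFW} in well-specified models.

\begin{corollary}\label{C:metric}
Let $0<\alpha<1$, and suppose that $\fbest$ exists and $\Km$ is non-isolated. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\alpha$-summable prior satisfying Assumption~\ref{A:KL} and every $\eps>0$, $\Pi(d(f,\fbest)\ge\eps\mid Y_{1:n})\to0$ a.s.
\item[(ii)] Whenever $f_k\in\FF$, $(f_k/f_0)^\alpha\to(g/f_0)^\alpha$ weakly in $L_1(\PP)$ and $K(f_0,g)\le\Km$, we have $d(f_k,\fbest)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The minimum defining $K_\alpha$ is attained at a sequential weak limit. So (ii) says that $K_\alpha\{f:d(f,\fbest)\ge\eps\}>\Km$ whenever this set is nonempty. Apply Theorem~\ref{T:main}.
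\end{proof}

At $\alpha=0$, Theorem~\ref{T:main}(a) and Proposition~\ref{P:ends}(c) give the following.

\begin{corollary}\label{C:KL}
Suppose that $\{\log^+(f_0/f):f\in\FF\}$ is uniformly integrable. For every $0$-summable prior satisfying Assumption~\ref{A:KL} and every $\eps>0$,
\[
\limsup_{n\to\infty}\frac1n\log\Pi\bigl(K(f_0,f)\ge\Km+\eps\mid Y_{1:n}\bigr)\le-\eps\qquad\text{a.s.}
\]
\end{corollary}

The results also have content for well-specified models. The sufficiency half of the next corollary is known \citep{Walker,XR}. The necessity half says that no slower decay of the weights will do. Let $S_k\subset(0,1)$ be the set of points whose $k$th binary digit is $1$.

\begin{corollary}\label{C:Walker}
Let $f_0$ be uniform on $(0,1)$, let $\FF$ consist of all histogram densities on dyadic partitions, and let $\pi_1\ge\pi_2\ge\dots>0$ sum to one. All priors $\sum_j\pi_j\delta_{f_j}$ satisfying Assumption~\ref{A:KL} are $L_1$-consistent if and only if $\sum_j\pi_j^a<\infty$ for some $a<1$.
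\end{corollary}

\begin{proof}
Sufficiency follows from Corollary~\ref{C:RSM}, Theorem~\ref{T:main}(a) and the standard bound $\E R_f^a\le1-\min(a,1-a)\int(\sqrt f-\sqrt{f_0})^2d\mu$.

For necessity, take $A=\{2\cdot\one_{S_k}:k\ge1\}$, whose members are at $L_1$-distance one from $f_0$. Their $a$th powers converge weakly to $2^{a-1}$, so $K_a(A)=(1/a-1)\log2$. This tends to $0=\Km$ as $a\uparrow1$, and $\Km$ is non-isolated. Apply Theorem~\ref{T:weights}(b) with $\alpha=1$.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Oscillating densities}

Let $f_0$ be uniform on $(0,1)$ and let $\fbest(y)=2y$. Fix a bounded density $b>0$. Let $f_k$ be the density proportional to $b\one_{S_k}$, and put $A=\{f_k:k\ge1\}$ and $\FF=A\cup\{\fbest\}$. Then $\Km=1-\log2$ and $K(f_0,f_k)=\infty$. Since $f_k^\alpha\to2^{\alpha-1}b^\alpha$ weakly,
\[
K_\alpha(A)=K(f_0,b)+(1/\alpha-1)\log2,\qquad0<\alpha\le1 .
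\]

For $b=1$, the exact condition is $\alpha<\log2\approx0.693$. Here $\sup_k\E(f_k/\fbest)^\alpha=1/\{2(1-\alpha)\}$, so \eqref{2c} holds only for $\alpha<1/2$.

For $b(y)=2(1-y)$, the exact condition holds for all $\alpha<1$. Now
\[
\E(f_k/\fbest)^\alpha\to2^{\alpha-1}\frac{\pi\alpha}{\sin\pi\alpha},\qquad\E(f_k/f_0)^\alpha\to\frac{2^{2\alpha-1}}{1+\alpha}.
\]
The first limit exceeds one for $\alpha\ge1/2$, so \eqref{2c} fails there. The second exceeds $e^{-\alpha\Km}$ for $\alpha\ge3/4$, so a direct comparison with $f_0$, which is the trivial partition in \eqref{partition}, fails as well. Thus neither $\fbest$ nor $f_0$ is the right reference function in general.

\subsection{Normal regression}

Let $G$ be an atomless distribution on $[0,1]$, and let $\mu$ be the product of $G$ and Lebesgue measure on the line. An observation is a pair $(X,Y)$. The model consists of the densities $f_\theta(x,y)=\varphi(y-\theta(x))$, where $\varphi$ is the standard normal density and $\theta$ ranges over the set $\Theta$ of continuous functions from $[0,1]$ to $[-M,M]$.

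Under $f_0$, assume that $X\sim G$ and $Y=\theta_0(X)+Z$, where $\theta_0\in\Theta$, $\E|Z|<\infty$, $\E(Z\mid X)=0$ and $K(f_0,f_{\theta_0})<\infty$. With $u=\theta(X)-\theta_0(X)$ and $\|\cdot\|$ the norm of $L_2(G)$,
\[
\log(f_\theta/f_{\theta_0})=uZ-u^2/2,\qquad K(f_0,f_\theta)=\Km+\|\theta-\theta_0\|^2/2 .
\]
In Section~5.2 of \citet{RSM}, the error is independent of $X$ and has all exponential moments. We need neither assumption, and we obtain the exact range of $\alpha$.

\begin{theorem}\label{T:reg}
Let $0\le\alpha\le1$. The posterior is a.s.\ consistent at $\theta_0$ in $L_2(G)$ for every $\alpha$-summable prior satisfying Assumption~\ref{A:KL} if and only if, for $G$-almost every $x$,
\begin{equation}\label{regcond}
\E\bigl[e^{\alpha(uZ-u^2/2)}\mid X=x\bigr]\le1\quad\text{for all $u$ with }|\theta_0(x)+u|\le M .
\end{equation}
\end{theorem}

\begin{proof}
For $\alpha=0$, condition \eqref{regcond} is trivially true. Consistency follows from Corollary~\ref{C:KL}, because $\log^+(f_0/f_\theta)\le\log^+(f_0/f_{\theta_0})+2M|Z|+2M^2$.

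Let $\alpha>0$, and put $A_\eps=\{f_\theta:\|\theta-\theta_0\|\ge\eps\}$. The densities $f_\theta$ have an integrable envelope, so Proposition~\ref{P:ends}(b) lets us treat $\alpha=1$ together with the other values.

By (F1) in Appendix~\ref{S:proofs}, every sequence $\theta_k$, regarded as a sequence of random variables under $G$, has a subsequence with a limit kernel $\nu_x(dt)$ on $[-M,M]$. Apply (F1) for each fixed $y$, and then dominated convergence in $y$. This shows that along the subsequence
\begin{equation}\label{reglimit}
R_{f_{\theta_k}}^\alpha\to R_{f_{\theta_0}}^\alpha W\ \text{ weakly},\qquad W(x,z)=\int e^{\alpha(uz-u^2/2)}\,\nu_x(dt),\quad u=t-\theta_0(x).
\end{equation}
Moreover $\|\theta_k-\theta_0\|^2\to\iint u^2\,\nu_x(dt)\,G(dx)$. The limit $v$ in \eqref{reglimit} satisfies
\[
-\alpha^{-1}\E\log v=\Km-\alpha^{-1}\E\log W .
\]

Suppose that \eqref{regcond} holds, and choose $f_{\theta_k}\in A_\eps$ so that the limit $v$ attains $K_\alpha(A_\eps)$. Then $\E W\le1$. If $\E\log W\ge0$, it follows that $W=1$ a.s. For almost every $x$, the analytic function $W(x,\cdot)$ then equals one on a set of positive Lebesgue measure, and hence everywhere. Its second derivative at zero is $\alpha^2\int u^2e^{-\alpha u^2/2}\nu_x(dt)$, so $\nu_x=\delta_{\theta_0(x)}$. This contradicts $\|\theta_k-\theta_0\|\ge\eps$. Hence $K_\alpha(A_\eps)>\Km$, and Theorem~\ref{T:main}(a) applies.

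Suppose now that \eqref{regcond} fails on a set of positive measure. By Fatou's lemma, its left side is lower semicontinuous in $u$. So there are a rational $t\in[-M,M]$ and a set $S$ with $G(S)>0$ on which $\E(V\mid X)>1$, where $V=e^{\alpha(uZ-u^2/2)}$ and $u=t-\theta_0(X)$. As $\lambda\downarrow0$, monotone convergence gives
\[
\lambda^{-1}\E\log\{1+\lambda\one_S(X)(V-1)\}\uparrow\E\{\one_S(X)(V-1)\}>0 .
\]
Fix $\lambda\in(0,1)$ for which the left side is positive. Let $T_k$ be the set of $x$ for which the fractional part of $kG([0,x])$ is less than $\lambda$, so that $\one_{T_k}\to\lambda$ weakly. Choose $\theta_k\in\Theta$ within distance $1/k$ of the function that equals $t$ on $S\cap T_k$ and $\theta_0$ elsewhere. Then \eqref{reglimit} holds with $W=1+\lambda\one_S(V-1)$, and
\[
\|\theta_k-\theta_0\|^2\to\lambda\int_S(t-\theta_0)^2\,dG>0 .
\]
Therefore $K_\alpha(A_\eps)<\Km$ for small $\eps$, and Theorem~\ref{T:main}(b) applies.
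\end{proof}

If the errors are conditionally normal with variance $\sigma^2(x)$, then \eqref{regcond} reads
\[
\alpha\,\operatorname*{ess\,sup}_x\sigma^2(x)\le1 .
\]
The boundary value is included, although for $\sigma^2\equiv1/\alpha$ the expectation in \eqref{2c} is identically one. If the errors have a Student distribution with more than two degrees of freedom, then \eqref{regcond} holds only for $\alpha=0$. In that case every $0$-summable prior satisfying Assumption~\ref{A:KL} is consistent, while for each $\alpha>0$ some $\alpha$-summable prior satisfying it is inconsistent.

\section{An extension to fractional posteriors}\label{S:fractional}

For $0<\eta<1$, the fractional posterior \citep{WH,Zhang,BPY} is
\[
\Pi_\eta(A\mid Y_{1:n})=\frac{I_{n,\eta}(A)}{I_{n,\eta}(\FF)},\qquad I_{n,\eta}(A)=\int_A\bigl(R_f^{(n)}\bigr)^\eta\,d\Pi(f).
\]
The central condition $\sup_f\E(f/\fbest)^{\bar\eta}\le1$, for some $\bar\eta>\eta$, is a standard hypothesis for its concentration \citep{GM}. The next theorem gives the exact condition. It shows that tempering the likelihood by $\eta$ protects against the same failures as requiring the prior to be $\eta$-summable.

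\begin{theorem}\label{T:frac}
Let $0<\eta<1$. For every prior,
\[
\limsup_{n\to\infty}\frac1n\log I_{n,\eta}(A)\le-\eta K_\eta(A)\qquad\text{a.s.},
\]
and for some discrete prior on $A$ the sequence converges a.s.\ to this bound. Consequently, $\Pi_\eta(A\mid Y_{1:n})\to0$ exponentially fast a.s.\ for every prior satisfying Assumption~\ref{A:KL} if and only if $K_\eta(A)>\Km$. Under the hypothesis of Theorem~\ref{T:main}(b) with $\alpha=\eta$, some such prior has $\Pi_\eta(A\mid Y_{1:n})\to1$ a.s.
\end{theorem}

\begin{proof}
For the upper bound, repeat the last case of the proof of Theorem~\ref{T:upper}, with $m=1$ and with $R_f^\eta$ in place of $R_f$.

For the lower bound we may assume that $K_\eta(A)<\infty$. Let $v\in\cC_\eta(A)$ attain the minimum. By \eqref{tensor} in Appendix~\ref{S:proofs}, $v^{(n)}$ is a weak limit of functions $(R_f^{(n)})^\eta$ with $f\in A$. Lemma~\ref{L:HB} there gives finitely supported probability measures $\nu_n$ on $A$ with
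\[
\PP\Bigl(\int\bigl(R_f^{(n)}\bigr)^\eta d\nu_n<v^{(n)}/2\Bigr)\le n^{-2}.
\]
Take the prior proportional to $\sum_nn^{-2}\nu_n$, and use the Borel--Cantelli lemma and the strong law for $\log v$.

The proofs of Proposition~\ref{P:denom} and Theorem~\ref{T:main} now apply with every exponential rate multiplied by $\eta$.
\end{proof}

\appendix

\section{Supporting results and proofs}\label{S:proofs}

We use three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Stable compactness} \citep[Chapter~3]{HL}. Let $\xi_k$ be a tight sequence of real random variables on a probability space $(\Omega,P)$. Then there are a subsequence and a probability kernel $\kappa_\omega(d\xi)$, called the limit kernel, such that along the subsequence
\[
\int\phi\,\psi(\xi_k)\,dP\to\int\phi(\omega)\int\psi(\xi)\,\kappa_\omega(d\xi)\,P(d\omega)
\]
for every integrable $\phi$ and every bounded continuous $\psi$.
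\item[(F2)] \emph{The decomposition of \citet{YH}.} A positive linear functional on $L_\infty(P)$ can be written as $\phi\mapsto\int\phi\,\ell\,dP+\lambda'(\phi)$. Here $\ell\ge0$ is integrable, $\lambda'$ is positive, and there are sets $N$ of arbitrarily small probability with $\lambda'(\one_{N^c})=0$.
\item[(F3)] \emph{The subadditive ergodic theorem of \citet{Kingman}.} Suppose that the $Z_n(Y_{1:n})$ are integrable and that $Z_{n+m}(Y_{1:n+m})\le Z_n(Y_{1:n})+Z_m(Y_{n+1:n+m})$ a.s. Then $Z_n/n\to\inf_m\E Z_m/m$ a.s.
\end{enumerate}
We also note that, for nonnegative $u_k$ and fixed $m$,
\begin{equation}\label{tensor}
u_k\to v\ \text{weakly in }L_1(\PP)\quad\Longrightarrow\quad u_k^{(m)}\to v^{(m)}\ \text{weakly in }L_1(\PP^m).
\end{equation}
Indeed, the $u_k$ are uniformly integrable, so their products are too, and the integrals over rectangles converge.

\begin{proof}[Proof of Proposition~\ref{P:three}]
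Assume (iii), and let $\cP$ be generated by the $s_i$. If $\E(u/s_i)\le1$, Jensen's inequality gives
\[
\E\log\E[u\mid\cP]\le\E\log s_i+\log\E(u/s_i)\le\E\log s_i .
\]
This proves (ii).

Assume (ii). The map $v\mapsto\E\log\E[v\mid\cP]$ is weakly continuous, with values in $[-\infty,\infty)$, and it dominates $\E\log v$. Hence $\sup_v\E\log v<-c$ over the weak closure.

Assume (i) and uniform integrability. For $v$ in the closure, choose $\delta>0$ with $\E\log(v+\delta)<-c$. Let simple functions $t_k\ge\delta$ increase to $v+\delta$. Then $\E(v/t_k)\to\E\{v/(v+\delta)\}<1$. So some positive simple function $s$ has $\E\log s<-c$ and $\E(v/s)<1$. The set $\{u:\E(u/s)<1\}$ is a weak neighborhood of $v$. The closure is weakly compact, so finitely many such sets cover it. This proves (iii).

Finally, assume (ii) for a general $\cU$. On the finite probability space defined by $\cP$, the family $\{\E[u\mid\cP]:u\in\cU\}$ is bounded and satisfies (i). It therefore satisfies (iii) with $\cP$-measurable functions $s_i$. The same functions serve for $\cU$.
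\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ends}]
(a) Let $0<\alpha<1$ and $c<K_\alpha(A)$. Take functions $s_i$ as in Proposition~\ref{P:three}(iii) for the family $\{R_f^\alpha\}$ and the constant $\alpha c$. As $a\to\alpha$, we have $\sup_{x\ge0}|x^a-x^\alpha|/(1+x)\to0$. So, for any $\eps>0$ and all $a$ near $\alpha$, the functions $e^\eps s_i$ satisfy (iii) for $\{R_f^a\}$ and the constant $\alpha c-\eps$. Thus $aK_a(A)\ge\alpha c-\eps$, which proves the claim.

For $\alpha=0$, fix $M$ and put $t=\max(\log R_f,-M)$. If $0<a\le1/2$, Taylor's formula and the bound $x^2e^{x/2}\le3e^x$ for $x\ge0$ give
\[
R_f^a\le e^{at}\le1+at+\tfrac12a^2(M^2+3R_f).
\]
The trivial partition in \eqref{partition} now yields
\[
K_a(A)\ge\inf_{f\in A}\E\min\{\log(f_0/f),M\}-\tfrac12a(M^2+3).
\]
Let $a\downarrow0$ and then $M\to\infty$.

(b) By Proposition~\ref{P:three}, the stated minimum exists and equals the term with $m=1$ in the definition of $K_1(A)$. If $R_{f_k}\to v$ weakly, then \eqref{tensor} and Jensen's inequality give, for every $m$ and $\cP$,
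\[
\lim_k\E\log\E[R_{f_k}^{(m)}\mid\cP]=\E\log\E[v^{(m)}\mid\cP]\ge m\,\E\log v .
\]
So no other $m$ gives a larger value.

(c) Under uniform integrability, the effect of truncating at $M$ tends to zero uniformly over $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:code}]
Since $\E R_f\le1$, every sequence $R_{f_k}$ is tight. By (F1) it has a subsequence with a limit kernel $\kappa_y(d\xi)$ on $[0,\infty)$. The function $m(y)=\int\xi\,\kappa_y(d\xi)$ satisfies $\E m\le1$.

\emph{Step 1: choosing the points.} Suppose that $R_{f_k}$ has limit kernel $\kappa$. Fix $n$ and $t>0$, and put
\[
p=(\kappa_{Y_1}\otimes\dots\otimes\kappa_{Y_n})\{\xi_1\cdots\xi_n>t\},\qquad\chi_k=\one\{R_{f_k}^{(n)}\le t\}.
\]
We claim that for every integer $J\ge1$, every event $B$ determined by $Y_{1:n}$ and every $\delta>0$, there are indices $k_1,\dots,k_J$ with
\begin{equation}\label{select}
\E[\one_B\,\chi_{k_1}\cdots\chi_{k_J}]\le\E[\one_B(1-p)^J]+\delta .
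\end{equation}
Let $\phi\ge0$ be a bounded function of $Y_{1:n}$. Under the finite measure $\phi\,d\PP^n$, the law of $(R_{f_k}(Y_1),\dots,R_{f_k}(Y_n))$ converges weakly to $\E[\phi\,\kappa_{Y_1}\otimes\dots\otimes\kappa_{Y_n}]$. When $\phi$ is the indicator of a rectangle, this follows from (F1) and independence. The general case follows by approximation in $L_1$. The set $\{\xi_1\cdots\xi_n\le t\}$ is closed, so
\[
\limsup_k\E[\phi\chi_k]\le\E[\phi(1-p)] .
\]
Choose $k_1,\dots,k_J$ in turn. At step $j$, use this inequality with $\phi=\one_B\chi_{k_1}\cdots\chi_{k_{j-1}}(1-p)^{J-j}$ and allow an error $\delta/J$. This proves \eqref{select}.

\emph{Step 2: the case $\alpha>0$.} Choose $f_k\in A$ so that $R_{f_k}^\alpha\to v$ weakly, where $\E\log v=-\alpha K$. Pass to a subsequence with limit kernel $\kappa$. By uniform integrability, $v(y)=\int\xi^\alpha\kappa_y(d\xi)$. Also $v>0$ a.s., and $\log v$ is integrable. Define the tilted kernel
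\[
\tilde\kappa_y(d\xi)=\xi^\alpha\kappa_y(d\xi)/v(y).
\]
Let $(Y_i,\xi_i)$ be i.i.d., with $Y_i\sim\PP$ and $\xi_i\sim\tilde\kappa_{Y_i}$ given $Y_i$. The conditional mean of $\xi_1^{1-\alpha}$ is $m(Y_1)/v(Y_1)$, and that of $\xi_1^{-\alpha}$ is at most $1/v(Y_1)$. By the conditional Jensen inequality, $\log(1+\xi_1^{1-\alpha})$ and $\log(1+\xi_1^{-\alpha})$ are integrable. Hence $\log\xi_1$ has a finite mean $D$. The same inequality gives $-\alpha D\le-\E\log v=\alpha K$. Thus
\[
\rho:=\alpha(D+K)\ge0,\qquad D=\rho/\alpha-K .
\]

Let $p_n$ be the variable $p$ of Step~1 with $t=e^{n(D-\eps)}$. By the strong law and Fubini's theorem, for almost every sequence $(Y_i)$ the conditional probability of
\[
\Bigl\{\Bigl|\sum_{i\le n}\log\xi_i-nD\Bigr|<n\eps\Bigr\}
\]
tends to one. Changing from $\tilde\kappa$ back to $\kappa$ on this event shows that a.s., for large $n$,
\[
p_n\ge\tfrac12\,v^{(n)}e^{-n\alpha(D+\eps)} .
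\]
Since $n^{-1}\log v^{(n)}\to-\alpha K$ and $\alpha<1$, the events $B_n=\{p_n\ge e^{-n(\rho+\eps)}\}$ occur a.s.\ for all large $n$.

Apply \eqref{select} with $B=B_n$, $J=J_n$ and $\delta=n^{-2}$, and let $F_n$ consist of the chosen densities. Then
\[
\PP\Bigl(B_n\cap\Bigl\{\max_{f\in F_n}R_f^{(n)}\le e^{n(D-\eps)}\Bigr\}\Bigr)\le\exp(-e^{n\eps})+n^{-2}.
\]
The Borel--Cantelli lemma gives (a).

\emph{Step 3: the case $\alpha=0$.} Choose $f_k\in A$ with $\E\min(-\log R_{f_k},k)\le K+1/k$, and pass to a subsequence with limit kernel $\kappa$. The variables $\log^+R_{f_k}$ are uniformly integrable. Hence, for every $M$,
\[
\E\int\min(-\log\xi,M)\,\kappa_{Y_1}(d\xi)\le K .
\]
Letting $M\to\infty$ shows that $\log\xi$ is integrable under $\PP(dy)\kappa_y(d\xi)$, with mean at least $-K$. Let $p_n$ be the variable $p$ of Step~1 with $t=e^{-n(K+\eps)}$. By the strong law and Fubini's theorem, $p_n\to1$ a.s.

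For the first assertion of (b), use \eqref{select} with $B=\{p_n\ge1/2\}$, $J=n$ and $\delta=n^{-2}$, followed by the Borel--Cantelli lemma. For the second, use it with $B=\YY^n$, $J=1$ and $\delta=n^{-2}$.
\end{proof}

\begin{lemma}\label{L:HB}
Let $\cU$ be a family of nonnegative integrable random variables, and let $\ell>0$ be integrable. Suppose that $\E(\phi\ell)\le\sup_{u\in\cU}\E(\phi u)$ for all bounded $\phi\ge0$. Then for each $\delta>0$, some finite convex combination $h$ of members of $\cU$ has $\PP(h<\ell/2)\le\delta$.
\end{lemma}

\begin{proof}
Let $C$ be the $L_1$-closure of $\{h-z:h\in\operatorname{conv}\cU,\ 0\le z\in L_1\}$. If $\ell\notin C$, the Hahn--Banach theorem gives a bounded $\phi$ with $\E(\phi\ell)>\sup_{g\in C}\E(\phi g)$. The supremum is finite only if $\phi\ge0$ a.s., and this contradicts the hypothesis. So $\E(\ell-h_k)^+\to0$ for some $h_k\in\operatorname{conv}\cU$. Hence $(\ell-h_k)^+/\ell\to0$ in probability.
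\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:one}]
For a finite partition $\cP$ of $\YY^m$, the set
\[
A(m,\cP)=\{f\in A:\E\log\E[R_f^{(m)}\mid\cP]>-mc\}
\]
is nonempty, because $c>K_1(A)$. Given finitely many pairs $(m_i,\cP_i)$, let $m=\prod_im_i$, and let $\cP$ refine each product partition $\cP_i^{m/m_i}$. By Jensen's inequality and independence, $A(m,\cP)\subset A(m_i,\cP_i)$ for each $i$. Hence some ultrafilter on $A$ contains all these sets. Taking limits along it, define
\[
\lambda_n(\phi)=\lim_f\E\bigl[\phi R_f^{(n)}\bigr],\qquad\phi\in L_\infty(\PP^n).
\]
This is a positive functional with $\lambda_n(1)\le1$. Let $\ell_n$ be the integrable part of $\lambda_n$ in (F2). Then $\E\ell_n\le1$, and
\begin{equation}\label{dominate}
\E(\phi\ell_n)\le\lambda_n(\phi)\le\sup_{f\in A}\E\bigl[\phi R_f^{(n)}\bigr]\qquad\text{for bounded }\phi\ge0 .
\end{equation}

We first show that $\E\log\ell_n\ge-nc$. Let $s$ be a positive simple function on $\YY^n$, and let $\cP$ be its partition into level sets. For $f\in A(n,\cP)$, Jensen's inequality gives $\log\E(R_f^{(n)}/s)>-nc-\E\log s$. Therefore
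\begin{equation}\label{DV}
\log\lambda_n(1/s)+\E\log s\ge-nc .
\end{equation}
By uniform approximation, \eqref{DV} holds for every $s$ that is bounded away from zero and infinity. Take $0<\delta<M$ and a set $N$ as in (F2). Put $s=M$ on $N$ and $s=\min(\ell_n+\delta,M)$ elsewhere. Then
\[
\lambda_n(1/s)\le1+2/M,\qquad\E\log s\le\E\log(\ell_n+\delta)+\PP(N)\log(M/\delta).
\]
In \eqref{DV}, let $\PP(N)\to0$, then $M\to\infty$, and then $\delta\to0$. This gives $\E\log\ell_n\ge-nc$. In particular, $\ell_n>0$ a.s.\ and $\log\ell_n$ is integrable.

Next we show that $\log\ell_n$ is subadditive. Let $N\subset\YY^n$ and $N'\subset\YY^m$ be sets as in (F2) for $\lambda_n$ and $\lambda_m$. For measurable $C\subset N^c$ and $C'\subset(N')^c$,
\[
\E(\one_{C\times C'}\ell_{n+m})\le\lambda_{n+m}(\one_{C\times C'})=\lambda_n(\one_C)\lambda_m(\one_{C'})=\E(\one_C\ell_n)\,\E(\one_{C'}\ell_m).
\]
An inequality between finite measures that holds on rectangles holds on all measurable sets, by the monotone class theorem. Since $N$ and $N'$ can have arbitrarily small probability,
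\[
\ell_{n+m}(Y_{1:n+m})\le\ell_n(Y_{1:n})\,\ell_m(Y_{n+1:n+m})\qquad\text{a.s.}
\]
By (F3), $\lim_nn^{-1}\log\ell_n\ge-c$ a.s.

Finally, \eqref{dominate} and Lemma~\ref{L:HB} give finitely supported probability measures $\nu_n$ on $A$ with $\PP(\int R_f^{(n)}d\nu_n<\ell_n/2)\le n^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Illustrating the need for blocks and for non-isolation}\label{S:need}

\begin{example}
The supremum over $m$ in the definition of $K_1(A)$ cannot be dropped. Let $E_k$, $k\ge2$, be independent events with $\PP(E_k)=1/k$, and let $A$ consist of the densities $f_k=kf_0\one_{E_k}$. The variables $(R_{f_k}-1)/\sqrt{k-1}$ are orthonormal. For any finite partition $\cP$ of $\YY$, Bessel's inequality gives
\[
\sum_{k\ge2}\frac1{k-1}\sum_{C\in\cP}\bigl(\E[(R_{f_k}-1)\one_C]\bigr)^2\le1 .
\]
So $\E[R_{f_k}\mid\cP]\to1$ along a subsequence, and the term with $m=1$ equals zero. On the other hand, the set $T=\bigcup_kE_k\times E_k$ has probability at most $\sum_{k\ge2}k^{-2}<1$, and every $R_{f_k}^{(2)}$ vanishes outside $T$. The partition $\{T,T^c\}$ shows that $K_1(A)=\infty$.
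\end{example}

\begin{example}
When $K_\alpha(A)=\Km$ and $\Km$ is isolated, both consistency and inconsistency occur. Let $f_0$ be uniform on $(0,1)$, and take $\alpha=1$.

First let $A=\{2\cdot\one_{S_k}:k\ge1\}$ and $\FF=A\cup\{f_0\}$. Then $K_1(A)=0=\Km$, and Assumption~\ref{A:KL} forces an atom at $f_0$. Every mixture of the countably many product measures from $A$ is singular with respect to $\PP^\infty$. So $I_n(A)\to0$ a.s., and the posterior is consistent for every prior satisfying Assumption~\ref{A:KL}.

Next let $\FF$ consist of the two densities $2y$ and $2(1-y)$, and let $A$ contain only the second. Again $K_1(A)=\Km$. Under a prior that charges both points, the log posterior odds form a non-degenerate random walk with mean zero. Hence $\limsup_n\Pi(A\mid Y_{1:n})=1$ a.s.
\end{example}

\begin{thebibliography}{99}

\bibitem[Bariletto et~al.(2025)]{BFW}
Bariletto, N., Flores, B. and Walker, S.~G. (2025). Posterior consistency in parametric models via a tighter notion of identifiability. arXiv:2504.11360.

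\bibitem[Barron(1988)]{Barron}
Barron, A.~R. (1988). The exponential convergence of posterior probabilities with implications for Bayes estimators of density functions. Technical report, University of Illinois.

\bibitem[Barron et~al.(1999)]{BSW}
Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

\bibitem[Berk(1966)]{Berk}
Berk, R.~H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37, 51--58.

\bibitem[Bhattacharya et~al.(2019)]{BPY}
Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. \emph{Ann. Statist.} 47, 39--66.

\bibitem[De~Blasi and Walker(2013)]{DW}
De~Blasi, P. and Walker, S.~G. (2013). Bayesian asymptotics with misspecified models. \emph{Statist. Sinica} 23, 169--187.

\bibitem[Gr\"unwald and Langford(2007)]{GL}
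Gr\"unwald, P. and Langford, J. (2007). Suboptimal behavior of Bayes and MDL in classification under misspecification. \emph{Mach. Learn.} 66, 119--149.

\bibitem[Gr\"unwald and Mehta(2020)]{GM}
Gr\"unwald, P. and Mehta, N.~A. (2020). Fast rates for general unbounded loss functions: from ERM to generalized Bayes. \emph{J. Mach. Learn. Res.} 21(56), 1--80.

\bibitem[Gr\"unwald and van Ommen(2017)]{GvO}
Gr\"unwald, P. and van Ommen, T. (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. \emph{Bayesian Anal.} 12, 1069--1103.

\bibitem[H\"ausler and Luschgy(2015)]{HL}
H\"ausler, E. and Luschgy, H. (2015). \emph{Stable Convergence and Stable Limit Theorems}. Springer.

\bibitem[Kingman(1968)]{Kingman}
Kingman, J.~F.~C. (1968). The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. B} 30, 499--510.

\bibitem[Kleijn and van~der Vaart(2006)]{KV}
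Kleijn, B.~J.~K. and van~der Vaart, A.~W. (2006). Misspecification in infinite-dimensional Bayesian statistics. \emph{Ann. Statist.} 34, 837--877.

\bibitem[Le~Cam and Schwartz(1960)]{LS}
Le~Cam, L. and Schwartz, L. (1960). A necessary and sufficient condition for the existence of consistent estimates. \emph{Ann. Math. Statist.} 31, 140--150.

\bibitem[Lian(2007)]{Lian}
Lian, H. (2007). On rates of convergence for posterior distributions under misspecification. arXiv:math/0702126.

\bibitem[Mildner(2026)]{Mildner}
Mildner, T. (2026). Asymptotics of Gibbs posterior measures on infinite-dimensional hypothesis spaces. arXiv:2611.23214.

\bibitem[Ram and Ramdas(2026)]{RR}
Ram, A. and Ramdas, A. (2026). The optimal betting wealth growth rate. arXiv:2604.25280.

\bibitem[Ramamoorthi et~al.(2015)]{RSM}
Ramamoorthi, R.~V., Sriram, K. and Martin, R. (2015). On posterior concentration in misspecified models. \emph{Bayesian Anal.} 10, 759--789.

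\bibitem[Walker(2004)]{Walker}
Walker, S. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} 32, 2028--2043.

\bibitem[Walker and Hjort(2001)]{WH}
Walker, S. and Hjort, N.~L. (2001). On Bayesian consistency. \emph{J. Roy. Statist. Soc. B} 63, 811--821.

\bibitem[Wyner(1975)]{Wyner}
Wyner, A.~D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 163--179.

\bibitem[Xing and Ranneby(2009)]{XR}
Xing, Y. and Ranneby, B. (2009). Sufficient conditions for Bayesian consistency. \emph{J. Statist. Plann. Inference} 139, 2479--2489.

\bibitem[Yosida and Hewitt(1952)]{YH}
Yosida, K. and Hewitt, E. (1952). Finitely additive measures. \emph{Trans. Amer. Math. Soc.} 72, 46--66.

\bibitem[Zhang(2006)]{Zhang}
Zhang, T. (2006). From $\eps$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34, 2180--2210.

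\bibitem[Zhu and Srebro(2025)]{ZS}
Zhu, X. and Srebro, N. (2025). Quantifying overfitting along the regularization path for two-part-code MDL in supervised classification. arXiv:2503.02110.

\end{thebibliography}

\end{document}
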